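# A short proof of the Gitik–Shelah nonsaturation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gitik and Shelah proved that if θ and κ are regular and θ⁺ < κ, then the nonstationary ideal on κ restricted to cofinality θ is not κ⁺-saturated. We give a short, self-contained proof from one chain of elementary submodels. It uses no club-guessing theorem, trees or generic ultrapowers. It treats all κ and θ at once, including κ = ℵ₂, which previously needed a separate argument.

## 1. The theorem and earlier proofs

We work in ZFC. Throughout, κ is a regular uncountable cardinal and θ is an infinite regular cardinal. Let $S^\kappa_\theta=\{\alpha<\kappa:\operatorname{cf}\alpha=\theta\}$.

For stationary $S\subseteq\kappa$, the ideal $NS_\kappa{\restriction}S$ is *κ⁺-saturated* if there is no family of κ⁺ stationary subsets of $S$ with pairwise nonstationary intersections.

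**Theorem** (Gitik–Shelah [2]).

1. *If $\kappa>\aleph_1$, then $NS_\kappa$ is not κ⁺-saturated.*
2. *If $\theta^+<\kappa$, then $NS_\kappa{\restriction}S^\kappa_\theta$ is not κ⁺-saturated.*

Part 1 follows from part 2 with θ = ω. Part 2 includes the cases first settled in [2]: κ weakly inaccessible, and κ = μ⁺ with μ singular and θ = cf μ. The case κ = μ⁺ with θ ≠ cf μ is an earlier theorem of Shelah [7].

### The known proof

The proof in [2] has four components.

- **Club guessing.** Every stationary subset of $S^\kappa_\theta$ carries a club-guessing sequence whose guesses consist of ordinals of large cofinality. This is shown by attaching well-founded trees to a decreasing sequence of clubs and proving that the trees stabilize. See also [1, 8].
- **Strengthening the guessing.** Under saturation, a κ⁺-sequence of clubs and a gluing along a maximal antichain give a sequence that guesses every club almost everywhere on $S^\kappa_\theta$.
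- **Refuting the strong guessing.** A third sequence of clubs shows that this is impossible. The cases θ = ω and θ > ω are treated separately.
- **The case κ = ℵ₂.** The preceding steps require κ > ℵ₂. The remaining case is quoted from [7]. Its usual proof combines a generic ultrapower with Shelah's lemma on changing cofinalities.

The simplest accounts I know follow this plan. Kojman [4] treats uncountable θ and replaces the trees by an ω-step filling operation. See also Jech [3, Chapter 23]. Krueger [5] strengthened the theorem, and Matet [6, §5] revisits it in connection with towers.

### What is new

We replace all four components by a direct proof of one proposition.

Assume θ⁺ < κ and put $S=S^\kappa_\theta$. "Club" means club in κ unless stated otherwise. A *list* is a sequence $X=\langle X_\alpha:\alpha<\kappa\rangle$ with $X_\alpha\subseteq\alpha$. For clubs $C$ and $D$, let
$$A(X,C,D)=\{\alpha\in S:\ \sup(X_\alpha\cap C)=\alpha\ \text{ and }\ X_\alpha\cap D=\emptyset\}.$$

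**Proposition.** *There is a list $X$ such that for every club $C$ there is a club $D$ for which $A(X,C,D)$ is stationary.*

To prove it, we let $E$ be the intersection of the clubs in a suitable model $N$, and δ the θ-th point of $E$. The key observation is that $E\cap\delta=f(\delta)$ for some $f\in N$. We then obtain the list from the *gaps* of $E\cap\delta$. To my knowledge this argument is new.

Some of its devices are old. Gitik and Shelah [2] also examine an early point in an intersection of clubs, and also obtain an antichain from a κ⁺-sequence of clubs. Stabilizing along θ⁺ clubs and dropping an ordinal into a club are techniques of Shelah [8]. Passing to the least ordinal of a model above a given ordinal is familiar from pcf theory. No result of these works is used.

## 2. The Proposition implies the Theorem

Fix $X$ as in the Proposition. We choose clubs $C_\xi$ and $D_\xi$ by recursion on $\xi<\kappa^+$. By diagonal intersection, choose $C_\xi$ so that $C_\xi\setminus D_\eta$ is bounded in κ for every $\eta<\xi$. Then choose $D_\xi$ so that $A_\xi=A(X,C_\xi,D_\xi)$ is stationary.

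Suppose $\eta<\xi$ and $\alpha\in A_\eta\cap A_\xi$. Then $X_\alpha$ misses $D_\eta$, so
$$\alpha=\sup(X_\alpha\cap C_\xi)\le\sup(C_\xi\setminus D_\eta)<\kappa.$$
Thus the $A_\xi$ are κ⁺ stationary subsets of $S$ with pairwise bounded intersections. ∎

## 3. Proof of the Proposition

Write $\lambda=\theta^+$. For a club $C$, let $\operatorname{acc}(C)$ be the club of its limit points.

Fix a regular $\chi>2^\kappa$. Choose an increasing chain $\langle N_i:i<\lambda\rangle$ of elementary submodels of $H(\chi)$, each of size θ, with
$$\kappa,\lambda,S,i\in N_i\qquad\text{and}\qquad N_i\in N_{i+1}.$$
Its union $N$ is elementary in $H(\chi)$, and $\lambda\subseteq N$.

Let $E_i$ be the intersection of all clubs belonging to $N_i$. The $E_i$ form a decreasing sequence of clubs, and each belongs to $N$. Since λ < κ, the set
$$E=\bigcap_{i<\lambda}E_i$$
is a club. It is contained in every club belonging to $N$. In particular, $E\subseteq\operatorname{acc}(C)$ for every club $C\in N$.

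Let δ be the element of $E$ such that $E\cap\delta$ has order type θ. All we shall use about δ is that
$$\delta\in S\cap\operatorname{acc}(E)\qquad\text{and}\qquad |E\cap\delta|\le\theta. \tag{$*$}$$

Finally, adjoin δ to $N$ by setting
$$M=\{f(\delta): f\in N\text{ is a function with domain }\kappa\}.$$
As usual, $N\cup\{\delta\}\subseteq M\prec H(\chi)$. The inclusion comes from the constant functions and the identity. For the Tarski–Vaught test, fix a formula φ and functions $f_1,\dots,f_n\in N$ on κ. By elementarity, $N$ contains a function $g$ on κ such that $g(\alpha)$ witnesses $\exists y\,\varphi(y,f_1(\alpha),\dots,f_n(\alpha))$ whenever a witness exists. Then $g(\delta)\in M$ is the required witness.

**Claim 1.** *If $Z\subseteq\kappa\setminus E$ is a union of at most θ closed intervals $[a,b]$, then some club in $N$ is disjoint from $Z$.*

*Proof.* Each interval is compact and misses the intersection of the decreasing closed sets $E_i$, so it misses some $E_i$. As λ is regular and greater than θ, one $i$ works for all the intervals. ∎

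**Claim 2.** *Every $\beta\in E$ with $\beta\le\delta$ is a limit ordinal of cofinality at most λ.*

*Proof.* For each $i$ we have $\beta\in\operatorname{acc}(E_i)$, so β is a limit ordinal and $E_i\cap\beta$ is club in β. If $\operatorname{cf}\beta>\lambda$, then $E\cap\beta$ is also club in β. This is impossible, since $|E\cap\beta|\le\theta$. ∎

**Claim 3.** $E\cap\delta\in M$.

*Proof.* We first show that $E\cap\delta\subseteq M$. Given $\gamma\in E\cap\delta$, let β be the least ordinal in $M$ with $\beta\ge\gamma$. Then $\beta\le\delta$ and $M\cap\beta\subseteq\gamma$.

For every club $C\in N$, the ordinal $\max(C\cap[0,\beta])$ belongs to $M$. It is at least γ, because $\gamma\in C$, and so it equals β. Hence $\beta\in E$.

By Claim 2 and elementarity, $M$ contains a cofinal map from λ to β. Its range is contained in $M$, since $\lambda\subseteq M$. Therefore $\beta=\sup(M\cap\beta)\le\gamma$, and $\gamma=\beta\in M$.

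Since $|E\cap\delta|\le\theta$, there is now an $i<\lambda$ such that $E\cap\delta$ is contained in
$$Y=\delta\cap\{f(\delta): f\in N_i\text{ is a function with domain }\kappa\}.$$
We have $|Y|\le\theta$, and $Y\in M$ because $N_i,\kappa,\delta\in M$. By Claim 1, applied to one-point intervals, some club $K\in N$ misses $Y\setminus E$. Then $E\cap\delta=Y\cap K\in M$. ∎

**The candidate lists.** By (∗), the set $\delta\setminus E$ is a union of at most θ intervals $[a,\gamma)$ with $\gamma\in E\cap\delta$. By Claim 2, each of these is a union of at most λ closed intervals. So, allowing repetitions, we can write
$$\delta\setminus E=\bigcup_{k<\lambda}[a_k,b_k].$$
By Claim 3 and elementarity, we may choose this sequence of intervals in $M$. Put
$$Z_j=\bigcup_{k<j}[a_k,b_k]\qquad(j<\lambda).$$
The sequence $\langle Z_j:j<\lambda\rangle$ belongs to $M$, so it equals $f(\delta)$ for some $f\in N$.

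Define $X^j_\alpha=f(\alpha)(j)$ if $f(\alpha)$ is a λ-sequence of subsets of α, and $X^j_\alpha=\emptyset$ otherwise. The sequence of lists $\langle X^j:j<\lambda\rangle$ belongs to $N$. So does each $X^j$, since $\lambda\subseteq N$. Moreover, $X^j_\delta=Z_j$.

**One of these lists works.** Suppose not. Then for each $j<\lambda$ there is a club $C^j$ such that $A(X^j,C^j,D)$ is nonstationary for every club $D$. Intersecting these λ < κ clubs gives a club $C$ such that
$$A(X^j,C,D)\text{ is nonstationary for all }j<\lambda\text{ and all clubs }D.$$
By elementarity, we may take $C\in N$.

Since $\delta\in\operatorname{acc}(C)$, the isolated points of $C$ are cofinal in δ. None of them lies in $E$, because $E\subseteq\operatorname{acc}(C)$. As $\operatorname{cf}\delta\le\theta$, we can choose a cofinal subset of δ consisting of at most θ such points. The $Z_j$ increase to $\delta\setminus E$, so this subset is contained in a single $Z_j$. Thus
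$$\sup(Z_j\cap C)=\delta.$$
By Claim 1, there is a club $D\in N$ with
$$Z_j\cap D=\emptyset.$$
Together these say that $\delta\in A(X^j,C,D)$.

But $A(X^j,C,D)$ is nonstationary and belongs to $N$. It is therefore disjoint from a club in $N$, and hence from $E$. This contradicts $\delta\in E$. ∎

This completes the proof of the Theorem.

## 4. A by-product

Because only (∗) was used, the same proof gives information about arbitrary stationary sets.

**Corollary.** *Suppose that $\theta^+<\kappa$, that $S\subseteq\kappa$ is stationary, and that $NS_\kappa{\restriction}S$ is κ⁺-saturated. Then every club $F$ contains a set of order type θ⁺ that is closed in its supremum and disjoint from $S$.*

*Proof.* Define $A(X,C,D)$ using this $S$, and construct $N$ and $E$ as in Section 3 with $S,F\in N_0$. If some δ satisfied (∗), then Sections 3 and 2 would give κ⁺ stationary subsets of $S$ with pairwise bounded intersections. Hence
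$$\{\delta\in\operatorname{acc}(E):\operatorname{otp}(E\cap\delta)<\theta^+\}$$
is disjoint from $S$. This set is contained in $F$, has order type θ⁺, and is closed in its supremum. ∎

For weakly inaccessible κ, the cardinal θ can be arbitrarily large below κ. The Corollary then says that $\kappa\setminus S$ is fat, which is Krueger's theorem [5] for such κ.
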